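\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Sym}{\operatorname{Sym}}
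\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Ichi}{\mathrm{I}\chi}
\newcommand{\Blam}{{\boldsymbol{\lambda}}}
\newcommand{\zb}{{\zeta^\bullet}}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\uS}{\underline{S}{}_{\vec k}}
\newcommand{\git}{/\!/}

\begin{document}

\title[Convolution by counting fixed points]{Convolution in the double affine
Grassmannian of $\SL(N)$ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Finkelberg defined a convolution morphism for the double affine
Grassmannian. For $G=\SL(N)$ they deduced from Nakajima's theory of branching
for quiver varieties that it is semismall and computes tensor product
multiplicities. We give a simpler proof, which does not use branching.
Near a torus fixed point the convolution space is a product of transversal
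slices, and the theorem follows by comparing Euler characteristics.
The proof also determines the whole direct image of the IC sheaf.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The usual affine Grassmannian}
Let $G$ be a complex reductive group. Dominant coweights $\lambda\geq\mu$ give
a Schubert variety $\overline{\Gr}{}^\lambda$ in the affine Grassmannian of $G$,
a transversal slice $\overline{\mathcal W}{}^\lambda_\mu$ to the orbit $\Gr^\mu$
inside it, and an irreducible representation $L(\lambda)$ of the dual group.
Write $\Ichi(X)$ for the Euler characteristic of the intersection cohomology
of $X$. Two facts going back to Lusztig~\cite{Lu} underlie the geometric Satake
equivalence. The first is
\begin{equation}\label{E:fin1}
\Ichi(\overline{\mathcal W}{}^\lambda_\mu)=\dim L(\lambda)_\mu .
\end{equation}
The second concerns the $n$-fold convolution morphism $m_n$:
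\begin{equation}\label{E:fin2}
m_{n*}\IC(\overline{\Gr}{}^{\lambda_1}\star\dots\star\overline{\Gr}{}^{\lambda_n})
\simeq\bigoplus_\nu\IC(\overline{\Gr}{}^\nu)\otimes
\Hom\bigl(L(\nu),L(\lambda_1)\otimes\dots\otimes L(\lambda_n)\bigr).
\end{equation}
We show that for $\SL(N)_\aff$ the analog of \eqref{E:fin2} follows from the
analog of \eqref{E:fin1} by a count of torus fixed points.

\subsection{Uhlenbeck spaces and convolution}
From now on $G=\SL(N)$ with $N\geq2$. The set $\Lambda_{\aff,k}$ of weights of
$G^\vee_\aff$ of level $k\geq1$ consists of the triples $\mu=(k,\bar\mu,m)$, where
$m\in\BZ$ and $\bar\mu=(\mu_1,\dots,\mu_N)\in\BZ^N$ has sum zero. The subset
$\Lambda^+_{\aff,k}$ of dominant weights is given by
$\mu_1\geq\dots\geq\mu_N\geq\mu_1-k$. For dominant $\lambda$ we let $L(\lambda)$
be the irreducible integrable module with highest weight $\lambda$.

In \cite{BF1} the role of the transversal slice is played by an Uhlenbeck space
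$\CU^\lambda_\mu$ of $G$-bundles on $\BA^2/\Gamma_k$, where $\Gamma_k\subset\SL(2)$
is cyclic of order $k$. Fix $k=k_1+\dots+k_n$ and
$\Blam=(\lambda^{(1)},\dots,\lambda^{(n)})$ with
$\lambda^{(p)}\in\Lambda^+_{\aff,k_p}$, and put $\lambda=\sum_p\lambda^{(p)}$.
In \cite{BF2} Braverman and Finkelberg consider a partial resolution of
$\BA^2\git\Gamma_k$ with $n$ orbifold points of orders $k_1,\dots,k_n$. They attach
to it an Uhlenbeck space $\CU^\Blam_\mu$ and a proper morphism
$\varpi:\CU^\Blam_\mu\to\CU^\lambda_\mu$. Both spaces are quiver varieties; the
definitions are recalled in \S\ref{SS:conv}.

\begin{Thm}\label{T:main}
Let $\mu\in\Lambda^+_{\aff,k}$.

\textup{a)} The morphism $\varpi$ is semismall, and so is its restriction to every
stratum of $\CU^\Blam_\mu$.

\textup{b)} With the convention $\IC(\emptyset)=0$, we have
\[
\varpi_*\IC(\CU^\Blam_\mu)\simeq\bigoplus_{\nu\in\Lambda^+_{\aff,k}}
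\IC(\CU^\nu_\mu)\otimes
\Hom\bigl(L(\nu),L(\lambda^{(1)})\otimes\dots\otimes L(\lambda^{(n)})\bigr).
\]
\end{Thm}

Thus for $\mu\leq\nu\leq\lambda$ the multiplicity space of $\IC(\CU^\nu_\mu)$ sits in
degree zero, and its dimension is the tensor product multiplicity, whatever
$\mu$ is. This is the main result of \cite{BF2}, namely Proposition~3.9, which
is Conjecture~3.7 there for $\SL(N)$. Part b) says in addition that no other
summand occurs; see Remark~\ref{R:extra}. We do not treat other groups.

\subsection{The idea of the proof}
The local structure of quiver varieties shows that $\varpi_*\IC(\CU^\Blam_\mu)$ is a
sum of the $\IC(\CU^\nu_\mu)$ with some multiplicities $M_\nu$ independent of $\mu$.
The torus fixed points of $\CU^\Blam_\mu$ correspond to decompositions
$\mu=\mu^{(1)}+\dots+\mu^{(n)}$, and near such a point the space is
$\prod_p\CU^{\lambda^{(p)}}_{\mu^{(p)}}$ up to a smooth factor. So the analog of
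\eqref{E:fin1} gives
\[
\sum_\nu M_\nu\dim L(\nu)_\mu=\Ichi(\CU^\Blam_\mu)
=\sum_{\mu^{(1)}+\dots+\mu^{(n)}=\mu}\ \prod_p\dim L(\lambda^{(p)})_{\mu^{(p)}},
\]
and an integrable module is determined by its character.

\subsection{Earlier work}
The proof in \cite{BF2} rests on \cite[Theorem~5.15, Remark~5.17(3)]{Na}. There
Nakajima applies the Borho--MacPherson theory of convolution algebras to a
resolution of $\CU^\Blam_\mu$, and identifies the relevant subalgebra of
$\fsl(k)_\aff$ with $(\bigoplus_p\fsl(k_p))_\aff$. This expresses the
multiplicities, for the IC sheaves of all strata at once, as branching
coefficients. Level-rank duality then turns branching into tensor product.

None of these steps is needed below. We never decompose a direct image on
$\CU^\Blam_\mu$, construct no algebra action, and use no branching rule. The
theorem is reduced directly to the older formula for weight multiplicities
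from \cite{BF1}, which does not involve $\varpi$. We include a proof of that
formula in Section~\ref{S:slices}. Its two representation-theoretic inputs,
Nakajima's count of Lagrangian components and Frenkel's decomposition of the
Fock space, also underlie \cite{Na}. Section~\ref{S:quiver} sets up the notation,
and Section~\ref{S:conv} contains the proof of Theorem~\ref{T:main}.

\subsection{Acknowledgements}
The closest precursor of our argument is Nakajima's work \cite{NaB} on
\cite[Conjecture~3.27]{BFN}. He shows that the fixed points of a \emph{deformed}
bow variety are indexed by decompositions of $\mu$, and that this variety is a
product near each of them. He combines this with hyperbolic restriction, nearby
cycles and a geometric construction of the $\fsl(N)_\aff$-action to realize tensor
products. Proposition~\ref{P:fixed} is a counterpart of his description for the
partial resolution itself, and our point is that Euler characteristics then
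suffice. Reading weights from fixed points goes back to \cite{MV}. The
deformation used in Proposition~\ref{P:res} is standard; compare
\cite[\S5]{Na} and \cite[\S3.12]{BF2}.

\section{Weights and quiver varieties}\label{S:quiver}

\subsection{The cyclic quiver}\label{SS:lattice}
Let $P_k$ be the lattice with basis $\omega_0,\eps_1,\dots,\eps_k,\delta$. Give it the
symmetric form whose only nonzero values on basis vectors are
$(\eps_i,\eps_i)=(\omega_0,\delta)=1$. The \emph{level} of a vector is its
$\omega_0$-coordinate, and its \emph{charge} is the sum of its $\eps$-coordinates.
Define $\eps_j,\omega_j,\alpha_j$ for all $j\in\BZ$ by
\[
\eps_{j+k}=\eps_j-\delta,\qquad \omega_j=\omega_{j-1}+\eps_j,\qquad
\alpha_j=\eps_j-\eps_{j+1}.
\]
The $\alpha_i$, $i\in\BZ/k$, are the simple roots of the cyclic quiver with $k$
vertices (the Jordan quiver if $k=1$). Their sum is $\delta$, and they generate a
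monoid $Q_k^+$. The positive roots are the $\eps_i-\eps_j$ with $i<j$.

The vector $\omega_j$ has level $1$ and charge $j$, and $(\omega_j,\alpha_i)$ is $1$ if
$j\equiv i \pmod k$ and $0$ otherwise. Call $\xi\in P_k$ \emph{dominant} if all
$(\xi,\alpha_i)\geq0$. The vectors orthogonal to all $\alpha_i$ are the integer
combinations of $\delta$ and $\omega_{j+k}-\omega_j$, for any one $j$. Hence the
dominant vectors of level $l\geq1$ are exactly those of the form
$\omega_{c_1}+\dots+\omega_{c_l}-m\delta$.

\subsection{Transposition}\label{SS:transp}
For $\mu=(k,\bar\mu,m)\in\Lambda_{\aff,k}$ put
\[
\tp\mu=\omega_{\mu_1}+\dots+\omega_{\mu_N}-m\delta\in P_k .
\]
The linear function given by $\hgt(\omega_j)=-j^2/2$ has $\hgt(\alpha_i)=1$ and
\begin{equation}\label{E:ht}
\hgt(\tp\mu)=-\tfrac12(\mu,\mu),\qquad\text{where}\quad
(\mu,\mu)=\textstyle\sum_s\mu_s^2+2km .
\end{equation}
Knowing $\tp\mu$ modulo $\delta$ is the same as knowing the multiset of residues
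$\mu_s\bmod k$. This multiset and $(\mu,\mu)$ form a complete invariant of the
orbit of $\mu$ under the Weyl group of $G_\aff$. So $\tp\mu$ depends only on this
orbit, and transposition is a bijection from $\Lambda^+_{\aff,k}$ onto the set of
dominant vectors of level $N$ and charge $0$.

\subsection{Concatenation}
Cut $\{1,\dots,k\}$ into consecutive blocks of sizes $k_1,\dots,k_n$, and let $J_p$ be
the set of integers congruent modulo $k$ to an element of the $p$-th block. Let
$j_p:\BZ\to J_p$ be the increasing bijection with $j_p(0)\leq0<j_p(1)$. There is an
isometric embedding $\iota_p:P_{k_p}\to P_k$ which preserves $\omega_0$ and $\delta$
and sends $\eps_i$ to $\eps_{j_p(i)}$. Put $\alpha^{(p)}_i=\iota_p(\alpha_i)$ for
$i\in\BZ/k_p$. For vectors $\xi^{(p)}\in P_{k_p}$ of a common level $l$ put
\[
\xi^{(1)}*\dots*\xi^{(n)}=l\omega_0+\sum_p\iota_p(\xi^{(p)}-l\omega_0).
\]
In other words, we concatenate the $\eps$-coordinates and add the
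$\delta$-coordinates. Then
\begin{equation}\label{E:pair}
(\xi^{(1)}*\dots*\xi^{(n)},\alpha_i^{(p)})=(\xi^{(p)},\alpha_i),\qquad
(\alpha_i^{(p)},\alpha_j^{(q)})=0\quad\text{for } p\neq q .
\end{equation}

\begin{Lem}\label{L:conj}
For each $p$ let $c^{(p)}_1\geq\dots\geq c^{(p)}_l\geq c^{(p)}_1-k_p$ be integers, and put
$c_s=\sum_pc^{(p)}_s$. There is an element of the Weyl group of the cyclic quiver
which takes $\omega_{c_s}$ to $\omega_{c^{(1)}_s}*\dots*\omega_{c^{(n)}_s}$ for all
$s=1,\dots,l$.
\end{Lem}

\begin{proof}
For a Maya diagram, that is, a set $S\subset\BZ$ differing from $\BZ_{\leq0}$ in
finitely many elements, put
$\omega_S=\omega_0+\sum_{0<j\in S}\eps_j-\sum_{0\geq j\notin S}\eps_j$. The Weyl group
consists of the permutations $\sigma$ of $\BZ$ which commute with translation by $k$
and preserve the charges of Maya diagrams. We have
$\sigma(\omega_S)=\omega_{\sigma(S)}$, as one sees on simple reflections.

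The concatenation in the statement is $\omega_{S_s}$ for
$S_s=\bigcup_pj_p(\BZ_{\leq c_s^{(p)}})$. We have
$S_1\supset\dots\supset S_l\supset S_1-k$ and $|S_1\setminus S_s|=c_1-c_s$, and
$S_1\setminus(S_1-k)$ is a system of residues modulo $k$. Choose a bijection from
the integer interval $(c_1-k,c_1]$ onto $S_1\setminus(S_1-k)$ which takes each
$(c_s,c_1]$ onto $S_1\setminus S_s$, and extend it by $\sigma(j+k)=\sigma(j)+k$. Then
$\sigma(\BZ_{\leq c_s})=S_s$ for all $s$; in particular $\sigma$ preserves charges.
\end{proof}

\subsection{Quiver varieties}
Let $w\in P_k$ be dominant and $v=\sum v_i\alpha_i\in Q_k^+$. Take $\BZ/k$-graded
spaces with $\dim V_i=v_i$ and $\dim W_i=(w,\alpha_i)$. A \emph{module} of dimension
$v$ with framing $w$ is a solution of $[B_1,B_2]+ab=0$, where $B_1,B_2:V\to V$ have
degrees $1,-1$, and $a:W\to V$, $b:V\to W$ have degree $0$. It is \emph{unframed} if
$W=0$.

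Let $\zeta$ be a rational linear function on the root lattice. A framed module is
\emph{stable} if $\zeta$ is negative on its nonzero unframed submodules and
positive on its nonzero unframed quotients. For an unframed module one asks that
$\zeta(v)=0$ and that $\zeta$ be negative on nonzero proper submodules.
Semistability is defined by weak inequalities. The GIT quotient
$\fM_\zeta(v,w)$ is projective over the affine cone $\fM_0(v,w)$. Both are empty by
convention if $v\notin Q_k^+$. We need three general facts, valid for all quivers.

\smallskip
(Q1) \cite[\S2]{Na}, \cite[Theorem~1.2]{BS}. For $W\neq0$ the points of
$\fM_\zeta(v,w)$ are the isomorphism classes of sums
\begin{equation}\label{E:poly}
x=F\oplus\textstyle\bigoplus_jR_j^{\oplus u_j},
\end{equation}
with $F$ stable framed and the $R_j$ distinct stable unframed modules. The
\emph{strata} are obtained by fixing the dimensions and multiplicities of the
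summands. The stable locus $\fM^s_\zeta(v,w)$ is open, and is empty or smooth of
dimension
\[
d(v,w)=(w,w)-(w-v,w-v).
\]
For $W=0$ the dimension is $2-(v,v)$. Nonempty quiver varieties are irreducible.

\smallskip
(Q2) \cite[Theorem~5.6]{CB}, \cite[Theorem~1.3]{BS}. Let $C$ be the monoid generated
by the positive roots on which $\zeta$ vanishes. Semistable unframed modules of
dimension $\gamma\neq0$ exist if and only if $\gamma\in C$. Stable ones exist if and
only if, in addition, $(\beta,\gamma-\beta)\leq-2$ whenever
$\beta,\gamma-\beta\in C\setminus0$; in this case $\gamma$ is a root.

A framed module is an unframed module of dimension $\alpha_\infty+v$ over a quiver
with one more vertex, where $(\alpha_\infty,\alpha_i)=-(w,\alpha_i)$ and
$\zeta(\alpha_\infty)=-\zeta(v)$. So a nonempty $\fM_\zeta(v,w)$ has stable points if
and only if
\begin{equation}\label{E:CB}
(w-v+\beta,\beta)\geq2\quad\text{for all }\beta\in C\setminus0
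\text{ with }\fM_\zeta(v-\beta,w)\neq\emptyset .
\end{equation}

\smallskip
(Q3) \cite[Theorem~1.4 and \S3]{BC}; this is a form of Luna's slice theorem, also
used in \cite[\S2]{Na}. The \emph{local quiver} of the point \eqref{E:poly} has
vertices $j$, Cartan matrix $(\dim R_i,\dim R_j)$, dimension vector $u=(u_j)$ and
framing dimensions
\begin{equation}\label{E:ext}
\hat w_j=(w-\dim F,\dim R_j)=\dim\operatorname{Ext}^1(F,R_j)\geq0 .
\end{equation}
\'Etale locally, $(\fM_\zeta(v,w),x)$ is isomorphic to
$(\BA^{d(\dim F,w)}\times\widehat\fM_0(u,\hat w),0)$, where $\widehat\fM$ refers to the
local quiver. If $\zeta=0$, then for any $\zeta'$ this identifies
$\fM_{\zeta'}(v,w)\to\fM_0(v,w)$ with the product of the identity and
$\widehat\fM_{\hat\zeta}(u,\hat w)\to\widehat\fM_0(u,\hat w)$, where
$\hat\zeta_j=\zeta'(\dim R_j)$.

\subsection{The convolution morphism}\label{SS:conv}
Define $\zb$ by $\zb(\eps_j)=-p$ for $j\in J_p$. Then $\zb(\delta)=0$, and the monoid
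$C$ is generated by the $\alpha_i^{(p)}$. Put
$\tp\Blam=\tp\lambda^{(1)}*\dots*\tp\lambda^{(n)}$. For any $\mu\in\Lambda_{\aff,k}$ and
$\nu\in\Lambda^+_{\aff,k}$ set
\[
\CU^\Blam_\mu=\fM_\zb(\tp\mu-\tp\Blam,\tp\mu),\qquad
\CU^\nu_\mu=\fM_0(\tp\mu-\tp\nu,\tp\mu).
\]
The second space is the case $n=1$ of the first. Let $\Bun^\nu_\mu$ be its stable
locus.

These are the spaces of \cite[\S\S2.7, 2.9]{BF2}. Indeed, for dominant weights our
$\eps$-coordinates are the transposed diagrams used there. By
Lemma~\ref{L:conj} the dominant conjugate of $\tp\Blam$ is $\tp\lambda$. By
\eqref{E:ht} the dimension vector $\tp\mu-\tp\lambda$ has total dimension
$\frac12((\lambda,\lambda)-(\mu,\mu))$, which is the normalization chosen there.

We let $\varpi$ be the projective morphism
$\CU^\Blam_\mu\to\fM_0(\tp\mu-\tp\Blam,\tp\mu)$. Whenever $\tp\nu-\tp\Blam\in Q_k^+$, in
particular for $\nu=\lambda$, adding a module with zero maps embeds $\CU^\nu_\mu$ in
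the target as a closed subvariety. Enlarging the target in this way does not
affect Theorem~\ref{T:main}.

The torus $T=(\BC^*)^2\times(\BC^*)^N$ acts on $\CU^\Blam_\mu$. The first factor acts
by $(t_1B_1,t_2B_2,a,t_1t_2b)$. The second scales the summands of
$W=\bigoplus_{s=1}^NW^s$, where $W^s$ is a line of degree $\mu_s$.

Finally, recall Kronheimer's description of $\uS=\fM_\zb(\delta,0)$ \cite{Kr}. It is
the toric surface obtained from the minimal resolution of $\BA^2\git\Gamma_k$ by
contracting the exceptional curves $E_i$ with $\zb(\alpha_i)=0$. A chain of $n-1$
curves survives, so $\uS$ has $n$ fixed points.

\begin{Lem}\label{L:stable}
For the stability condition $\zb$ the following holds.

\textup{(1)} If $k_p\geq2$, there is a unique stable unframed module $R_i^{(p)}$ of
dimension $\alpha_i^{(p)}$. All other stable unframed modules have dimension
$\delta$. The $T$-fixed ones among them can be labelled $R_0^{(p)}$, one for each $p$
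with $k_p=1$.

\textup{(2)} The variety $\fM^s_\zb(v,\omega_c)$ is a point if
$v=\omega_c-\omega_{c^{(1)}}*\dots*\omega_{c^{(n)}}$ for some integers $c^{(p)}$ with sum
$c$. Otherwise it is empty.

\textup{(3)} Stable points are dense in $\CU^\Blam_\mu$. In particular,
$\Bun^\nu_\mu$ is dense in $\CU^\nu_\mu$.
\end{Lem}

\begin{proof}
(1) We use (Q2). The dimension of a stable module is a root
$\gamma=\iota_p(\eps_i-\eps_j)$, $i<j$. If $\gamma$ is real and $j>i+1$, then
$\beta=\alpha_i^{(p)}$ and $\gamma-\beta$ are roots in $C$, and $(\gamma,\gamma)=2$ forces
$(\beta,\gamma-\beta)\geq-1$. If $\gamma=r\delta$ with $r>1$, then
$(\delta,\gamma-\delta)=0$. This leaves $\delta$ and the real roots $\alpha_i^{(p)}$. The
latter are indecomposable in $C$, so they carry stable modules, which are unique
by (Q1) and hence $T$-fixed. The non-stable points of $\uS$ are therefore the fixed
points $\bigoplus_iR_i^{(p)}$ with $k_p\geq2$. The rest of its $n$ fixed points are
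stable.

(2) Let $v_0=\omega_c-\omega_{c^{(1)}}*\dots*\omega_{c^{(n)}}$. By Lemma~\ref{L:conj} with
$l=1$, the vector $\alpha_\infty+v_0$ is conjugate to $\alpha_\infty$. So it is a
positive root, $\fM_\zb(v_0,\omega_c)\neq\emptyset$, and $d(v_0,\omega_c)=0$. For
$\beta\in C\setminus0$ we have
\[
d(v_0-\beta,\omega_c)=-2(\omega_c-v_0,\beta)-(\beta,\beta)<0,
\]
since both pairings are nonnegative, the first is positive on multiples of
$\delta$, and the second is positive otherwise. So no unframed summand can occur
in \eqref{E:poly}, and the variety is a single stable point.

Conversely, suppose that $\fM^s_\zb(v,\omega_c)\neq\emptyset$. By \eqref{E:ext} and (1)
all $(\omega_c-v,\alpha_i^{(p)})$ are nonnegative. By \S\ref{SS:lattice} and
\eqref{E:pair} this means that $v=v_0+r\delta$ with $v_0$ as above. Here
$2r=d(v,\omega_c)\geq0$. If $r>0$, then $\beta=\delta$ violates \eqref{E:CB}, because
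the level is $1$.

(3) Let $\beta\in C\setminus0$. Then $(\tp\Blam,\beta)\geq0$ by \eqref{E:pair}. Either
$(\beta,\beta)\geq2$, or $\beta=r\delta$ and $(\tp\Blam,\beta)=rN\geq2$. So \eqref{E:CB}
holds, and density follows from irreducibility.
\end{proof}

\section{Transversal slices}\label{S:slices}

This section does not involve $\varpi$, and its results are known; see \cite{Na} and
\cite[\S7]{BF1}. We prove them in the normalization of \S\ref{SS:transp}. IC sheaves
are taken to be perverse. All their supports below have even dimension, so no
signs arise in Euler characteristics.

\subsection{Strata}
Let $Y=\fM_0(v,\tp\mu)$ and $d=d(v,\tp\mu)$. The simple unframed modules are those of
dimension $\delta$, indexed by the free $\Gamma_k$-orbits in $\BA^2$, and for $k\geq2$
the one-dimensional ones. By \eqref{E:ext} and \S\ref{SS:transp}, the framed summand
of a point of $Y$ lies in $\Bun^\nu_\mu$ for a unique dominant $\nu$. So the strata are
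\[
Y_{\nu,\rho}\simeq\Bun^\nu_\mu\times S_\rho ,
\]
where $\rho=(\rho_1,\dots,\rho_\ell)$ is a partition and $S_\rho$ parametrizes $\ell$
distinct free orbits with multiplicities $\rho_j$. The remaining summands have total
dimension
\[
u=v-(\tp\mu-\tp\nu)-|\rho|\delta\in Q_k^+,
\]
with $u=0$ if $k=1$. Since $\delta$ is orthogonal to all roots, the local quiver along
$Y_{\nu,\rho}$ is the disjoint union of
\begin{equation}\label{E:local}
\begin{split}
&\text{the cyclic quiver with dimension $u$ and framing $\tp\nu$, and}\\
&\text{$\ell$ Jordan quivers with dimensions $\rho_j$ and framing $N$.}
\end{split}
\end{equation}

For dominant $\xi\in P_k$ let $V(\xi)$ be the irreducible $\fsl(k)_\aff$-module with
highest weight $\xi$, graded by $\xi-Q_k^+$. It is one-dimensional if $k=1$. Call
$\zeta$ \emph{generic} if it vanishes on no positive root $\beta$ with
$v-\beta\in Q_k^+$. Then all points of $\fM_\zeta(v,\tp\mu)$ are stable.

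\begin{Prop}\label{P:res}
For generic $\zeta$ the morphism $\pi:\fM_\zeta(v,\tp\mu)\to Y$ satisfies
\[
\pi_*\BC[d]\simeq\bigoplus_{\nu,\rho}\IC(\overline{Y_{\nu,\rho}})\otimes
V(\tp\nu)_{\tp\mu-v+|\rho|\delta}.
\]
In particular this complex is perverse, so $\pi$ is semismall.
\end{Prop}

\begin{proof}
The equation $[B_1,B_2]+ab=t$ extends $\pi$ to a projective morphism
$\fN_\zeta\to\fN_0$ of families over $\BA^1$. The first family is smooth, because
stable points have trivial stabilizers. For $t\neq0$, taking traces shows that there
are no unframed submodules or quotients, so the two families agree there. Nearby
cycles commute with proper direct image. Hence $\pi_*\BC$ is the complex of nearby
cycles of the constant sheaf on $\fN_0$, and does not depend on $\zeta$.

We may therefore take the standard $\zeta$, for which $\fM_\zeta(v,\tp\mu)$ parametrizes
framed $\Gamma_k$-equivariant torsion free sheaves $E$ on $\BP^2$, and $\pi$ records
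$E^{\vee\vee}$ and the support cycle of $E^{\vee\vee}/E$ \cite[Theorem~1]{VV}. By
\eqref{E:local}, the fiber over a point of $Y_{\nu,\rho}$ is the product of the
following factors.
\begin{itemize}
\item The fiber $\fL$ of $\fM_\zeta(u,\tp\nu)\to\fM_0(u,\tp\nu)$ over $0$. It has pure
dimension $\frac12d(u,\tp\nu)$, and has $\dim V(\tp\nu)_{\tp\nu-u}$ irreducible
components \cite[Theorem~5.8]{Na94}, \cite[Theorem~10.2]{Na98}.
\item The punctual Quot schemes of rank $N$ and lengths $\rho_j$. They are irreducible
of dimensions $N\rho_j-1$ \cite{EL}.
\end{itemize}
Since $d=\dim\Bun^\nu_\mu+d(u,\tp\nu)+2N|\rho|$, a nonempty fiber has dimension
$\frac12(d-\dim Y_{\nu,\rho})$. By the decomposition theorem for semismall maps
\cite{BM}, it remains to see that monodromy does not permute the components of $\fL$.

The factor $\fL$ parametrizes equivariant quotients of $E^{\vee\vee}$ of a given class
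supported at $0\in\BA^2$. It depends only on the restriction of $E^{\vee\vee}$ to a
fixed infinitesimal neighbourhood of $0$. This restriction is constant Zariski
locally on $\Bun^\nu_\mu$: trivialize the fiber of the universal bundle at $0$ and
lift the trivialization equivariantly. So the local system of components is
Zariski locally constant, hence constant.
\end{proof}

\begin{Thm}[\cite{BF1}]\label{T:weights}
For $\nu\in\Lambda^+_{\aff,k}$ and $\mu\in\Lambda_{\aff,k}$ we have
$\Ichi(\CU^\nu_\mu)=\dim L(\nu)_\mu$.
\end{Thm}

\begin{proof}
Fix $\mu=(k,\bar\mu,m)$ and the standard $\zeta$. We compute
\[
Z=\sum_v\chi(\fM_\zeta(v,\tp\mu))\,e^{\tp\mu-v}
\]
in two ways. Let $\widetilde V(\xi)$ be the irreducible $\widehat\fgl(k)$-module with
highest weight $\xi$, so that
$\ch\widetilde V(\xi)=\ch V(\xi)\sum_\rho e^{-|\rho|\delta}$.

If $\rho$ has $r_j$ parts equal to $j$, direct sum gives a map
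$\CU^\nu_\mu\times\prod_j\Sym^{r_j}(\BA^2\git\Gamma_k)\to\overline{Y_{\nu,\rho}}$. It is
bijective over $Y_{\nu,\rho}$. It is finite, being a map of cones under which only the
vertex goes to the vertex. The second factor is the quotient of a vector space by a
finite group, so $\Ichi(\overline{Y_{\nu,\rho}})=\Ichi(\CU^\nu_\mu)$.
Proposition~\ref{P:res} now gives
\begin{equation}\label{E:Z1}
Z=\sum_\nu\Ichi(\CU^\nu_\mu)\,\ch\widetilde V(\tp\nu).
\end{equation}

On the other hand, the $T$-fixed sheaves are sums of $N$ monomial ideals. They are
indexed by $N$-tuples of Young diagrams, and a box of content $c$ in the $s$-th
diagram contributes $\alpha_{\mu_s+c}$ to $v$. Hence
$Z=e^{-m\delta}\ch(\CF_{\mu_1}\otimes\dots\otimes\CF_{\mu_N})$, where $\CF_c$ is the Fock
module of $\widehat\fgl(k)$ whose vacuum has weight $\omega_c$.

The sum of these tensor products over all $\bar\mu$ is the charge zero part of the
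semi-infinite wedge power of $\BC^N\otimes\BC^k[z^{\pm1}]$. The coefficient of $\delta$
is the degree in $z$, and $\bar\mu$ is the weight for the commuting level $k$ action
of $\widehat\fsl(N)$. Frenkel's theorem (\cite{Fr}; see also \cite{Ha}) says that this
space is
\[
\bigoplus_{\bar\nu}L(k,\bar\nu,0)\otimes\widetilde V(\omega_{\nu_1}+\dots+\omega_{\nu_N}),
\]
where $(k,\bar\nu,0)$ runs over dominant weights, and the summands are generated by the
products of vacua in $\CF_{\nu_1}\otimes\dots\otimes\CF_{\nu_N}$. Take the part of weight
$\bar\mu$. The space $L(k,\bar\nu,0)_{(k,\bar\mu,-r)}$ enters with the factor
$e^{-r\delta}$, and it equals $L(\nu)_\mu$ for $\nu=(k,\bar\nu,m+r)$. Thus
\begin{equation}\label{E:Z2}
Z=\sum_\nu\dim L(\nu)_\mu\,\ch\widetilde V(\tp\nu).
\end{equation}
Only $\tp\nu\in\tp\mu-Q_k^+$ can occur in \eqref{E:Z1} and \eqref{E:Z2}, and the
characters $\ch\widetilde V(\tp\nu)$ have distinct leading terms. So the coefficients
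agree.
\end{proof}

Since $\CU^\nu_\mu$ is a cone, $\Ichi(\CU^\nu_\mu)$ is also the Euler characteristic of
the stalk of its IC sheaf at the vertex.

\section{Convolution}\label{S:conv}

Theorem~\ref{T:main} is trivial for $n=1$. So let $n\geq2$, and hence $k\geq2$.

\subsection{Fixed points}
Near a fixed point the convolution space splits into transversal slices, one for
each orbifold point of the surface.

\begin{Prop}\label{P:fixed}
The $T$-fixed points of $\CU^\Blam_\mu$ correspond bijectively to the decompositions
$\mu=\mu^{(1)}+\dots+\mu^{(n)}$ with $\mu^{(p)}\in\Lambda_{\aff,k_p}$ and
$\CU^{\lambda^{(p)}}_{\mu^{(p)}}\neq\emptyset$ for all $p$. At such a point
$\CU^\Blam_\mu$ is \'etale locally isomorphic to
\[
\BA^{2e}\times\CU^{\lambda^{(1)}}_{\mu^{(1)}}\times\dots\times\CU^{\lambda^{(n)}}_{\mu^{(n)}}
\]
at the origin, for some $e\geq0$.
\end{Prop}

\begin{proof}
As $T$ is connected, a point \eqref{E:poly} is fixed if and only if each stable
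summand is fixed. By Lemma~\ref{L:stable}(1), a fixed unframed part is an arbitrary
sum of the $R_i^{(p)}$. We record the multiplicities as vectors
$u^{(p)}\in Q^+_{k_p}$.

A stable framed module has no automorphisms. So if $F$ is fixed, then $(\BC^*)^N$
acts on its underlying space, and the weight decomposition gives
$F=F_1\oplus\dots\oplus F_N$ with $F_s$ framed by $W^s$. Other weights would give
unframed summands, which stability excludes. Such a sum is stable if and only if all
$F_s$ are, because its unframed submodules and quotients are iterated extensions of
those of the $F_s$. By Lemma~\ref{L:stable}(2), choosing $F_s$ amounts to choosing
integers $\mu_s^{(p)}$ with $\sum_p\mu_s^{(p)}=\mu_s$, and every choice gives a
$T$-fixed $F$. Putting $w^{(p)}=\sum_s\omega_{\mu_s^{(p)}}\in P_{k_p}$, we get
\[
\dim F=\sum_s\omega_{\mu_s}-w^{(1)}*\dots*w^{(n)} .
\]

The only remaining condition is $\dim F+\sum_p\iota_p(u^{(p)})=\tp\mu-\tp\Blam$. For
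$\mu=(k,\bar\mu,m)$ it reads
\[
\sum_p\iota_p\bigl(w^{(p)}-\tp\lambda^{(p)}-u^{(p)}\bigr)=m\delta .
\]
The terms have level $0$ and involve disjoint sets of $\eps$-coordinates. So the
condition says that $w^{(p)}-\tp\lambda^{(p)}-u^{(p)}=m_p\delta$ for integers $m_p$ with
sum $m$. Comparing charges gives $\sum_s\mu_s^{(p)}=0$. Thus the
$\mu^{(p)}=(k_p,\bar\mu^{(p)},m_p)$ are weights with sum $\mu$, and
\[
u^{(p)}=\tp\mu^{(p)}-\tp\lambda^{(p)} .
\]
This vector lies in $Q^+_{k_p}$ exactly when
$\CU^{\lambda^{(p)}}_{\mu^{(p)}}\neq\emptyset$. This proves the bijection.

By \eqref{E:pair}, the local quiver of the point is the disjoint union of the cyclic
quivers with $k_1,\dots,k_n$ vertices (we allow vertices of dimension zero). The
$p$-th one has dimension vector $u^{(p)}$ and framing dimensions
\[
(\tp\mu-\dim F,\alpha_i^{(p)})=(w^{(p)},\alpha_i)=(\tp\mu^{(p)},\alpha_i).
\]
Its affine quiver variety is $\CU^{\lambda^{(p)}}_{\mu^{(p)}}$, so (Q3) completes the
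proof.
\end{proof}

\begin{Cor}\label{C:euler}
$\Ichi(\CU^\Blam_\mu)=\dim\bigl(L(\lambda^{(1)})\otimes\dots\otimes
L(\lambda^{(n)})\bigr)_\mu$.
\end{Cor}

\begin{proof}
The left side is the integral, with respect to Euler characteristic, of the
$T$-invariant constructible function $x\mapsto\chi(\IC_x)$. A $T$-variety without
fixed points has Euler characteristic zero, so only the fixed points contribute. By
Proposition~\ref{P:fixed} and Theorem~\ref{T:weights}, a decomposition
$\mu=\sum_p\mu^{(p)}$ contributes $\prod_p\dim L(\lambda^{(p)})_{\mu^{(p)}}$. This product
vanishes if the decomposition gives no fixed point.
\end{proof}

\subsection{The direct image}
For dominant $\nu$ let $M_\nu$ be the multiplicity of the skyscraper sheaf at the
vertex in $\varpi_*\IC(\CU^\Blam_\nu)$. This number does not involve $\mu$.

\begin{Prop}\label{P:support}
$\varpi_*\IC(\CU^\Blam_\mu)\simeq\bigoplus_\nu\IC(\CU^\nu_\mu)^{\oplus M_\nu}$.
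\end{Prop}

\begin{proof}
Use the notation of Section~\ref{S:slices} with $v=\tp\mu-\tp\Blam$, and take a generic
$\zeta$ close to $\zb$. Then $\pi$ factors through a projective morphism
$\fM_\zeta(v,\tp\mu)\to\CU^\Blam_\mu$. It is an isomorphism over the stable locus, which
is dense by Lemma~\ref{L:stable}(3). By the decomposition theorem,
$\varpi_*\IC(\CU^\Blam_\mu)$ is a direct summand of $\pi_*\BC[d]$. By
Proposition~\ref{P:res} it is thus a sum of sheaves $\IC(\overline{Y_{\nu,\rho}})$,
without shifts.

The multiplicity of $\IC(\overline{Y_{\nu,\rho}})$ can be read off near a point of
$Y_{\nu,\rho}$. Since $\zb(\delta)=0$, the Jordan quivers in \eqref{E:local} receive the
zero stability condition. So by (Q3), $\varpi$ is locally the product of
\[
\varpi':\fM_\zb(u,\tp\nu)\to\fM_0(u,\tp\nu)
\]
and the identity map of $X=\BA^{\dim\Bun^\nu_\mu}\times\prod_jX_j$. Here $X_j$ is the
affine variety of the $j$-th Jordan quiver, which is irreducible of dimension
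$2N\rho_j$. The direct image is locally $\varpi'_*\IC\boxtimes\IC(X)$, so its simple
summands have supports of dimension at least $\dim X$.

If $\rho\neq\emptyset$, then $N\geq2$ gives
\[
\dim X=\dim\Bun^\nu_\mu+2N|\rho|>\dim\Bun^\nu_\mu+2\ell=\dim Y_{\nu,\rho},
\]
so the multiplicity is zero. If $\rho=\emptyset$, then
$\overline{Y_{\nu,\rho}}=\CU^\nu_\mu$ and $u=\tp\nu-\tp\Blam$. Now $\varpi'$ is the
convolution morphism of $\CU^\Blam_\nu$ and the stratum is $\{0\}\times X$, so the
multiplicity is $M_\nu$.

Finally, if $\nu$ labels no stratum $Y_{\nu,\emptyset}$, then $\tp\mu-\tp\nu$ or
$\tp\nu-\tp\Blam$ is not in $Q_k^+$. So $\CU^\nu_\mu$ or $\CU^\Blam_\nu$ is empty, and the
corresponding term is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}b)}
Take Euler characteristics in Proposition~\ref{P:support}. By
Theorem~\ref{T:weights} and Corollary~\ref{C:euler},
\[
\sum_\nu M_\nu\dim L(\nu)_\mu=
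\dim\bigl(L(\lambda^{(1)})\otimes\dots\otimes L(\lambda^{(n)})\bigr)_\mu
\qquad\text{for all }\mu\in\Lambda^+_{\aff,k}.
\]
The left side is at least $M_\mu$, so $M_\mu=0$ unless $\mu\leq\lambda$. The equations
are unitriangular and the intervals $[\mu,\lambda]$ are finite, so they determine the
$M_\nu$ by descending induction. The tensor product is completely reducible
\cite[\S10.7]{Kac}, and its multiplicities satisfy the same equations. Hence they are
the $M_\nu$. \qed

\smallskip
For dominant $\mu\leq\nu\leq\lambda$ the weight spaces $L(\nu)_\mu$ and $L(\lambda)_\nu$
are nonzero \cite[\S12.5]{Kac}. So Theorem~\ref{T:weights} gives
$\emptyset\neq\CU^\nu_\mu\subset\CU^\lambda_\mu$. As $M_\lambda=1$, we also recover the fact
that the image of $\varpi$ is $\CU^\lambda_\mu$.

\subsection{Semismallness of $\varpi$}
It remains to prove Theorem~\ref{T:main}a). A morphism $f:X\to Y$, proper or not, is
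called semismall if for each $r\geq0$ the locus $\{y:\dim f^{-1}(y)\geq r\}$ is empty or
has dimension at most $\dim X-2r$. This property is preserved by products, by
restriction to a dense open subset of $X$, and by composition with a map $Y\to Y'$
with finite fibers.

Consider a stratum of $\CU^\Blam_\mu$. By Lemma~\ref{L:stable}(1), the only summands
that vary along it are the framed one and those of dimension $\delta$. Ordering the
latter gives a finite cover of the stratum which is open and dense in some
$\fM^s_\zb(v',\tp\mu)\times(\uS)^\ell$. On this cover $\varpi$ is the product of the maps
\[
\fM^s_\zb(v',\tp\mu)\to\fM_0(v',\tp\mu),\qquad \uS\to\BA^2\git\Gamma_k,
\]
followed by a direct sum map, which has finite fibers. The first map is the
restriction to a dense open subset of a morphism $\pi$ from Proposition~\ref{P:res}.
The second is a birational morphism of surfaces. Both are semismall, so $\varpi$ is
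semismall on each stratum, and therefore on $\CU^\Blam_\mu$. \qed

\begin{Rem}\label{R:extra}
According to \cite[Remark~3.8]{BF2}, IC sheaves of other strata should also occur in
$\varpi_*\IC(\CU^\Blam_\mu)$. Proposition~\ref{P:support} shows that for $\SL(N)$ they do
not, although they occur in the direct image from a full resolution.

For example, take $N=2$, $\lambda^{(1)}=\lambda^{(2)}=(1,0,0)$ and $\mu=(2,0,-1)$, so that
$v=\delta$. There are two fixed points, each with local model
$\BA^2\times(\BA^2\git\Gamma_2)$, so $\Ichi(\CU^\Blam_\mu)=2$. This is accounted for by
$\nu=\lambda$ and $\nu=(2,(1,-1),-1)$. The full resolution has Euler characteristic $4$.
Its two further summands are $\IC(\overline{Y_{\mu,(1)}})$ and the skyscraper sheaf at
the vertex.
\end{Rem}

\end{document}
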